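# BV needs linear depth, with or without cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiu proved that no shallow cut-free system is equivalent to the logic BV. His examples force inference at a depth logarithmic in the size of the theorem. We strengthen this in two ways. First, we give BV theorems of size $m$ that force depth $m/4+1$, which is optimal up to a constant factor. Second, we show that the obstruction survives cut. In any finite calculus of derivable rules, certain BV theorems of size $m$ require a line of depth $\Omega(m)$, even when all subformulas of the theorem and their negations count as atoms. So no such sequent calculus for BV has the subformula property, even if analytic cuts and cuts of bounded depth are allowed. Both results also hold for pomset logic.

## 1. Introduction

Guglielmi's logic BV [3] extends multiplicative linear logic with mix by a self-dual non-commutative connective, *seq*. Tiu [9] proved that no shallow system is equivalent to BV. His theorem has two limitations.

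* His structure $S_n$ has $6(2^{n+1}-1)$ literals and depth $2n+3$. The argument therefore gives only a logarithmic lower bound on depth, while the known upper bound is linear.
* His shallow rules have one premise, which has the same literals as the conclusion and stronger relations between them. The theorem says nothing about calculi with cut, even when cuts are restricted to subformulas.

Nguyễn and Straßburger [5] later proved that BV is strictly contained in Retoré's pomset logic [6, 7], and that a sequent calculus of Retoré with cut and unboundedly nested sequents captures BV. They also showed that pomset provability is $\Sigma_2^p$-complete. This gives a conditional obstruction to proof systems for pomset logic, but none for BV, which is NP-complete [4]. Cut-free sequent calculi exist for pomset logic with decorated sequents [8], and for variants of BV in which seq is not associative (see [1]). To my knowledge, Tiu's theorem has remained the strongest negative result for BV.

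We address both limitations. **Theorem 1** gives a linear lower bound for a class of systems containing Tiu's, so it implies his theorem and improves his bound exponentially. **Theorem 2** gives a linear lower bound for calculi whose rules may branch, duplicate and cut.

The idea behind Theorem 1, a theorem that admits no shallow last step, is Tiu's. The outer shape of the example for Theorem 2 is adapted from his $S_0$. The proof of Theorem 2 uses a different method, an integer invariant of whole proofs.

## 2. Preliminaries

*Structures* are built from literals $x,\bar x$, where $x$ is an atom, and a unit $\circ$. The connectives are par $[A,B]$, tensor $(A,B)$ and seq $\langle A;B\rangle$, and $A*B$ denotes any of them. We work modulo associativity, the unit laws, and commutativity of par and tensor. Negation fixes $\circ$, exchanges par and tensor, and satisfies $\overline{\langle A;B\rangle}=\langle\bar A;\bar B\rangle$.

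We call $C$ a *substructure* of $K$ if $K=S\{C\}$ for some context $S$, modulo these equations. The *size* of a structure is its number of literal occurrences. Its *depth* is the largest number of internal nodes on a branch of its tree, after units are removed and adjacent equal connectives are merged.

For literal occurrences, there is an *edge* $x\to y$ if their lowest common ancestor is a tensor, or is a seq with $x$ on the left. Two occurrences are *adjacent* if there is an edge in some direction, and *parallel* otherwise. A structure is determined by its literals and edges [3].

The theorems of $\mathsf{BV}$ are obtained from $\circ$ by rewriting left sides to right sides, in any context, in

$$\circ\le[A,\bar A],\qquad ([A,B],C)\le[(A,C),B],\qquad \langle[A,C];[B,D]\rangle\le[\langle A;B\rangle,\langle C;D\rangle].\tag{1}$$

A *linking* is a perfect matching of literal occurrences that pairs dual literals. It is *correct* if every elementary directed cycle alternating between links and edges has a chord. Pomset logic, $\mathsf{Pom}$, is the set of structures that have a correct linking [5, 7]. A correct linking stays correct when some links and their endpoints are erased. It also has the following two properties.

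* **(C1)** Linked occurrences are parallel.
* **(C2)** If the structure is $[A_1,\dots,A_m,A]$, there are no edges $x_i\to y_i$ in $A_i$ such that $y_i$ is linked to $x_{i+1}$ for all $i$ modulo $m$.

We use these standard facts [3, 5, 6, 7]: $\mathsf{BV}\subseteq\mathsf{Pom}$, and both sets are closed under substitution and under *modus ponens*, which infers $B$ from $A$ and $[\bar A,B]$. The last fact is cut admissibility.

Write $A\le B$ when $[\bar A,B]\in\mathsf{BV}$. This preorder contains (1), is preserved by contexts and is reversed by negation. The set $\mathsf{Pom}$ is upward closed under it. From (1) and its negated forms we get

$$S\{[A,B]\}\le[S\{A\},B],\tag{2}$$

$$([\bar A,A'],[\bar B,B'])\le[\overline{A*B},\,A'*B'].\tag{3}$$

Iterating (3) gives

$$[\bar A,A']\le[\overline{S\{A\}},S\{A'\}].\tag{4}$$

**Lemma 1.** If $D\ne\circ$, then $(D,\bar D)\notin\mathsf{Pom}$.

*Proof.* Negating (3) gives $(A*B,\overline{A*B})\le[(A,\bar A),(B,\bar B)]$, the usual reduction of cut to atomic form. So $(D,\bar D)\in\mathsf{Pom}$ would imply $[(x_1,\bar x_1),\dots,(x_m,\bar x_m)]\in\mathsf{Pom}$ with $m\ge1$. Following links and tensors alternately produces a cycle, contrary to (C1) or (C2). ∎

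## 3. The examples and the results

All atoms named below are distinct. Put $U_0\{X\}=V_0\{X\}=X$ and $N_0=\circ$, and define

$$\begin{aligned}
U_t\{X\}&=\langle[U_{t-1}\{X\},p_t];q_t\rangle,\\
V_t\{X\}&=\langle s_t;[V_{t-1}\{X\},r_t]\rangle,\\
N_t&=\langle\bar s_t;(N_{t-1},\bar p_t,\bar r_t);\bar q_t\rangle .
\end{aligned}$$

Write $U_t=U_t\{\circ\}$ and $V_t=V_t\{\circ\}$. For $n\ge1$ let

$$\Psi_n=[\,U_n\{\bar V_n\},\ V_n\{\bar U_n\}\,],\qquad
\Phi_n=[\,\langle U_n\{a\};c\rangle,\ \langle\bar a;V_n\{\bar c\}\rangle,\ N_n\,].$$

Their sizes are $8n$ and $8n+4$. The *mirror symmetry* reverses every seq and exchanges $p_t\leftrightarrow r_t$, $q_t\leftrightarrow s_t$ and $a\leftrightarrow\bar c$. It fixes $\Psi_n$ and $\Phi_n$ and preserves both logics.

**Lemma 2.** $\Psi_n$ and $\Phi_n$ are theorems of BV.

*Proof.* By (2), $\langle X;[U_{t-1},p_t];q_t\rangle\le\langle[\langle X;U_{t-1}\rangle,p_t];q_t\rangle$. Induction gives $\langle X;U_t\rangle\le U_t\{X\}$, and symmetrically $\langle V_t;X\rangle\le V_t\{X\}$. Hence

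$$\circ\le[\langle\bar V_n;U_n\rangle,\langle V_n;\bar U_n\rangle]\le\Psi_n .$$

By induction and two uses of (2),

$$\bar N_t\le\langle s_t;[U_{t-1},p_t,V_{t-1},r_t];q_t\rangle\le[U_t,V_t].$$

Therefore

$$\circ\le\langle[a,\bar a];[U_n,V_n,N_n];[c,\bar c]\rangle\le[\langle a;U_n;c\rangle,\langle\bar a;V_n;\bar c\rangle,N_n]\le\Phi_n.\qquad∎$$

### Systems without cut

A *linear rule* is a scheme of one of the following two kinds, applied to whole structures.

* **(M)** A rule with premise $T$ and conclusion $R$, where $T$ and $R$ have the same occurrences of literals and of pairwise distinct structure variables, and every edge of $R$ is an edge of $T$. Tiu's shallow rules are of this kind.
* **(S)** A rule with any finite number of premises. Its conclusion $R$ is built from pairwise distinct structure variables. Its premises are built from those variables, each used at most once in total. There is no condition on edges.

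The *depth* of a linear rule is the depth of $R$. This is at most its depth in Tiu's sense.

**Theorem 1.** Let $\mathcal S$ consist of the axiom $\circ$, the interaction rule from $S\{\circ\}$ to $S\{[A,\bar A]\}$ at any depth, and any set of linear rules. Suppose that $\mathcal S$ proves only theorems of pomset logic. Then every $\mathcal S$-proof of $\Psi_n$ uses a linear rule of depth at least $2n+1$.

In particular, the set of theorems of a shallow system cannot lie between $\mathsf{BV}$ and $\mathsf{Pom}$.

### Systems with cut

Now consider arbitrary rule schemes $A_1,\dots,A_m\,/\,B$, with $m\ge0$. Their atoms are read as metavariables, and they apply to whole lines of a proof. A rule is *derivable* if $B$ follows from $A_1,\dots,A_m$ and theorems of $\mathsf{Pom}$ by modus ponens. This is the soundness condition for Frege rules [2], taken with respect to pomset logic. It covers every rule derivable in the same sense from theorems of BV.

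Fix a structure $\Phi$. Let $\mathcal D_0$ consist of all literals and all substructures of $\Phi$ and $\bar\Phi$. Let $\mathcal D_{d+1}$ consist of all products $C_1*\dots*C_m$, with a single connective, any $m\ge1$, and all $C_i\in\mathcal D_d$. Each $\mathcal D_d$ is closed under negation and substructures. The *depth of $K$ over $\Phi$* is the least $d$ with $K\in\mathcal D_d$.

For example, an ordinary sequent of subformulas of $\Phi$ and their negations has depth at most $1$ over $\Phi$.

**Theorem 2.** For every finite set $\mathcal F$ of derivable rules there is a constant $k$ such that, for all $n$, every $\mathcal F$-proof of $\Phi_n$ has a line whose depth over $\Phi_n$ exceeds
$$\frac{n}{4k}-k-1 .$$

Section 6 shows that derivability is automatic for sequent rules of the usual multiplicative form, and that both linear bounds have optimal order.

## 4. Proof of Theorem 1

Write $\Psi=\Psi_n$. Call its substructures $[\bar V_n,p_1]$ and $[\bar U_n,r_1]$ the *cores*.

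**Lemma 3.** Let $T\in\mathsf{Pom}$ be a non-unit structure whose literals are distinct literals of $\Psi$. Suppose that each core sharing a literal with $T$ is a substructure of $T$. Then:

(a) $T$ contains all literals of $\Psi$ and is a par of two non-unit structures.

(b) If $T$ has every edge of $\Psi$, then $T=\Psi$.

*Proof.* (a) Let $Z$ be a nonempty set of literals of $\Psi$ that is closed under duality and contains each core it meets. Every negative literal lies in a core, so $Z$ contains a core. The pairs $p_1,\bar p_1$ and $r_1,\bar r_1$ join the two cores, so $Z$ contains both. Hence $Z$ contains all literals.

The literals of $T$ form such a set. Suppose $T$ were a tensor or seq of two non-unit factors. Each factor would be closed under duality by (C1). Each core, being a par, would lie within one factor. Both factors would then contain all literals, which is impossible.

(b) The two par components of $\Psi$ are each connected by edges. So by (a), $T=[T_1,T_2]$, where $T_1$ has the literals of $U_n\{\bar V_n\}$ and $T_2$ has those of $V_n\{\bar U_n\}$.

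Suppose $T$ has an edge $x\to y$ that $\Psi$ lacks. By symmetry, assume it lies in $T_1$. Its ends are not both in the core $[\bar V_n,p_1]$. If one end is in that core, we may replace it by $p_1$, because the core is a substructure of both $T$ and $\Psi$.

Now $x$ and $y$ are literals of $U_n$, and $U_n$ has no edge $x\to y$. By the definition of negation, $\bar U_n$ has the edge $\bar y\to\bar x$. This edge lies in $T_2$, and together with $x\to y$ it contradicts (C2). So $T$ and $\Psi$ have the same edges. ∎

*Proof of Theorem 1.* Suppose $\Psi$ has a proof whose linear rules all have depth at most $2n$. Take a smallest such proof. No premise of its last step equals $\Psi$.

The last step is not an interaction. Dual literals lie in different par components of $\Psi$, so a nontrivial substructure $[A,\bar A]$ would force the two components to be dual. They are not, since $p_1$ and $\bar s_1$ are parallel in the first, while the second has no edge $\bar p_1\to s_1$.

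So the last step is an instance $\tau$ of a linear rule, with $R\tau=\Psi$. The branch from the root of $\Psi$ to $p_1$ has $2n+1$ internal nodes, and the last of them is the core. If $p_1$ and a literal of $\bar V_n$ came from different leaves of $R$, all these nodes would come from nodes on one branch of $R$. That is impossible, since $R$ has depth at most $2n$. By symmetry, each core lies within the value of a single variable. Lemma 3 therefore applies to every non-unit premise of this step.

For a rule of kind (M), Lemma 3(b) says that the premise is $\Psi$, a contradiction.

For a rule of kind (S), erase the variables whose value is $\circ$. Every instance of the resulting scheme is still an instance of the rule. If it had no premise other than $\circ$, a suitable instance would prove a single literal. So it has a premise $T\ne\circ$. By Lemma 3(a), $T$ contains all the variables, and every other premise is $\circ$. There are at least two variables, since $T\ne R$, so $T$ is a par of two non-unit schemes.

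Suppose an edge $\xi\to\eta$ of $R$ is missing from $T$. In the following substitutions, all unmentioned variables become $\circ$.

* If $\xi$ and $\eta$ are parallel in $T$, put $\xi=e$ and $\eta=\bar e$. The premise is provable by interaction, but the conclusion violates (C1).
* Otherwise $T$ restricts to $\langle\eta;\xi\rangle$. Choose $\zeta$ in another par component of $T$, and put $\eta=e$, $\xi=f$ and $\zeta=\langle\bar e;\bar f\rangle$. The premise is provable by interaction. In the conclusion, (C1) forces $\zeta$ to be parallel to $\xi$ and $\eta$. The edges $f\to e$ and $\bar e\to\bar f$ then violate (C2).

So $T$ has every edge of $R$. Lemma 3(b) gives $T\tau=\Psi$, again a contradiction. ∎

## 5. Proof of Theorem 2

A *$k$-proof* uses only modus ponens and substitution instances of pomset theorems of size at most $k$. We prove the following statement.

**Proposition 4.** Let $k\ge4$. If $\Phi_n$ has a $k$-proof whose lines all have depth at most $d$ over $\Phi_n$, then $n<4k(d+1)$.

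This implies Theorem 2. Fix a derivation of each rule of $\mathcal F$, and let $k\ge4$ bound the size of every structure in these derivations. Take an $\mathcal F$-proof with all lines in $\mathcal D_d$. The values of its metavariables lie in $\mathcal D_d$. Replace each inference by the corresponding instance of the fixed derivation, substituting $\circ$ for any auxiliary atoms. The result is a $k$-proof with all lines in $\mathcal D_{d+k}$, so $n<4k(d+k+1)$.

For the rest of this section, fix a proof as in Proposition 4 and discard the lines that do not contribute to its conclusion. Write
$$\Phi=\Phi_n=[P,Q,N],\qquad P=\langle U_n\{a\};c\rangle,\quad Q=\langle\bar a;V_n\{\bar c\}\rangle,\quad N=N_n.$$
Let $\mathcal C\subseteq\mathcal D_d$ be the set of all substructures of lines and their negations.

We first show that the literal counts in members of $\mathcal C$ are tightly constrained. For large $n$, this lets us define an integer invariant that vanishes on every line of the proof but not on $\Phi$.

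### 5.1 Which structures can occur in the proof

**Lemma 5.** If $C\in\mathcal C$, then $[\Phi,(C,\bar C)]\in\mathsf{Pom}$.

*Proof.* Put $J=(C,\bar C)$. We may assume that $C$ is a substructure of a line $K$. By (1), $C\le(C,[\bar C,C])\le[C,J]$. So $K\le[K,J]$ by (2), and $[K,J]\in\mathsf{Pom}$.

This property passes from either premise of a modus ponens to its conclusion. From $A$ and $[\bar A,B,J]$ we get $[B,J]$ directly. From $[A,J]$ and $[\bar A,B]$ we get it using (4). Now follow the proof from $K$ down to $\Phi$. ∎

For $C\in\mathcal C$, fix a correct linking of $[P,Q,N,J]$, where $J=(C,\bar C)$. Call a literal of $\Phi$ *used* if its atom occurs in $C$. An unused literal is linked to its dual in $\Phi$.

Every used literal is linked into $J$. Otherwise the two literals of $\Phi$ on that atom are linked to each other. The remaining links on that atom then form a correct linking of some $(D,\bar D)$ with $D\neq\circ$, contrary to Lemma 1.

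Given any tensor decomposition $J=(J_0,J_1)$, the *side* $\sigma(x)\in\{0,1\}$ of a used literal $x$ is the index of the factor into which it is linked. There are edges in both directions between the two factors. Also, dual literals of $\Phi$ lie in different members of $P,Q,N$. So (C2) gives two rules.

* **(R1)** Adjacent used literals have the same side.
* **(R2)** If $x\to y$ and $\bar y\to z$ in $\Phi$, and $x,z$ are used and have different sides, then $y$ is used.

The *weight* $w_x(K)$ is the number of occurrences of $x$ in $K$ minus the number of occurrences of $\bar x$. By (C1), no link joins $J_0$ to $J_1$. So for every used $x$,

$$w_x(J_0)=\sigma(x)-\sigma(\bar x).\tag{5}$$

We need the following edges of $\Phi$.

* In $P$, each of $a,q_1,\dots,q_n,c$ has an edge to every later one. Also $p_j\to q_j$ and $p_j\to c$.
* In $Q$, each of $\bar a,s_n,\dots,s_1,\bar c$ has an edge to every later one.
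* In $N$, any two literals are adjacent. For $i<j$, the literal $\bar p_j$ has edges to and from both $\bar q_i$ and $\bar s_i$.

Unless stated otherwise, take $(J_0,J_1)=(C,\bar C)$. By (R1), the used literals among $a,q_1,\dots,q_n,c$ have a common side $\alpha$. Those among $\bar a,s_n,\dots,s_1,\bar c$ have a common side $\beta$, and those in $N$ have a common side $\gamma$. If one of these groups has no used literal, choose its side arbitrarily. By (5), the weight of each of the following atoms, *if it occurs in $C$*, is

$$a,\ c:\ \ \alpha-\beta,\qquad q_t:\ \ \alpha-\gamma,\qquad s_t:\ \ \beta-\gamma.\tag{6}$$

Call $C$ *neutral* if $w_a(C)=w_c(C)=0$.

**Lemma 6.** The following statements and their mirror images hold for the weights of every $C\in\mathcal C$.

(a) If some $w_{q_i}$ and some $w_{s_j}$ are nonzero, then $C$ is neutral, and all $q_t$ and $s_t$ occurring in $C$ have the same nonzero weight.

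(b) If $i<j$ and both $w_{q_i}$ and $w_{q_j}$ are nonzero, then $p_j$ is used and $w_{q_t}=w_{q_j}$ for all $t\le j$.

(c) If $c$ is used and $w_{q_i}\ne0$ for some $i<n$, then $w_{q_t}=w_{q_i}$ for all $t<n$.

(d) If $C$ is neutral and $c$ is used, then $w_{q_t}=w_{s_t}$ for all $t<n$.

*Proof.* (a) Here $\alpha=\beta\ne\gamma$. Apply (6).

(b) Here $\alpha\ne\gamma$. Rule (R2), applied to $\bar q_i\to\bar p_j$ and $p_j\to q_j$, shows that $p_j$ is used. For $t<j$, apply it to $\bar p_j\to\bar q_t$ and $q_t\to q_j$. This shows that $q_t$ is used, and (6) gives its weight.

(c) and (d). Suppose that $c$ is used, that $\alpha\ne\gamma$, and that some $q_i$ or $s_i$ with $i<n$ is used. The dual of this literal has an edge to $\bar p_n$, and $p_n\to c$. So $p_n$ is used by (R2). For each $t<n$, the edges $\bar p_n\to\bar q_t$ and $q_t\to c$ now show that $q_t$ is used. This proves (c).

If $C$ is also neutral, then $\beta=\alpha\ne\gamma$. The edges $\bar p_n\to\bar s_t$ and $s_t\to\bar c$ show that $s_t$ is used too, so $w_{q_t}=w_{s_t}$. In the remaining cases of (d), either $\alpha=\beta=\gamma$, or no $q_i$ or $s_i$ with $i<n$ is used. All the weights in question are then zero. ∎

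### 5.2 Shallow structures have few irregular levels

A *level* is an integer $t$ with $1\le t<n$. It is *irregular* for $C$ if $C$ is neutral and $w_{q_t}(C)\ne w_{s_t}(C)$. Otherwise it is *regular*. For example, every level is irregular for the structure $U_n$ used in Lemma 2.

**Lemma 7.** Every $C\in\mathcal C$ has at most $2d+2$ irregular levels.

*Proof.* By Lemma 6(d) and its mirror image, it suffices to treat structures containing neither the atom $a$ nor the atom $c$. Call these *pure*.

If $w_{q_1}(C)\ne0$, let $h_q(C)$ be the largest $t\le n$ with $w_{q_t}(C)\ne0$. Otherwise put $h_q(C)=0$. By Lemma 6(b), in the first case the nonzero $q$-weights have exactly the indices $1,\dots,h_q(C)$. In the second case at most one $q$-weight is nonzero. Define $h_s$ symmetrically.

We prove the following claims and their mirror images for all pure $C\in\mathcal C\cap\mathcal D_e$, by induction on $e$.

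1. The atom $s_t$ occurs in $C$ whenever $1\le t\le h_q(C)-2e-1$.
2. If $h_s(C)=0$, then $h_q(C)\le2e+1$.

Put $h=h_q(C)$.

*Base case.* Up to negation, a pure member of $\mathcal D_0$ is a literal or a substructure of $N$. A substructure of $N$ containing $\bar q_1$ and $\bar q_h$, with $h\ge2$, contains $N_{h-1}$. It therefore contains $\bar s_1,\dots,\bar s_{h-1}$. Both claims follow.

*Inductive step.* We may assume $h\ge3$. Write $C=C_1*\dots*C_m$ with all $C_i\in\mathcal D_{e-1}$. Replacing $C$ by $\bar C$ if necessary, assume that $*$ is tensor or seq. By (C1), no link joins two different factors $C_i$, or joins a factor to $\bar C$. Hence:

> (†) For an atom $x$ of $\Phi$, we have $w_x(C_i)\ne0$ if and only if exactly one of the literals $x,\bar x$ of $\Phi$ is linked into $C_i$.

Since $w_{q_1}(C)\ne0$, exactly one of $q_1,\bar q_1$ is linked into $C$. So exactly one factor $C_i$ has nonzero $q_1$-weight. The product of the factors before $C_i$ and the product of those after it both belong to $\mathcal C$. Both have $h_q=0$, so each has at most one nonzero $q$-weight. Therefore
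$$h_q(C_i)\ge h-2 .$$
The induction hypothesis for $C_i$ now gives claim 1. It also gives claim 2 when $h_s(C_i)=0$.

It remains to treat the case $w_{s_1}(C)=0\ne w_{s_1}(C_i)$. Some other factor $C_j$ then has nonzero $s_1$-weight. By (†), one of $s_1,\bar s_1$ is linked into $C_i$ and the other into $C_j$.

If $*$ were seq, (†) would also hold for the factors of $\bar C$, with the same linking. Then $s_1$ and $\bar s_1$ would be linked into $\bar C$ as well, which is impossible. So $*$ is tensor.

As $\bar s_1$ is linked into $C$, so is $\bar q_1$, by (R1). Thus $\bar q_1$ is linked into $C_i$. Now change the decomposition of $J$: let $J_0=C_j$, and let $J_1$ be the tensor of $\bar C$ with the other factors. By (R1), every used literal of $N$ has the side of $\bar q_1$, which is $1$. So it is $s_1$ that is linked into $C_j$, and every used $s_t$ has side $0$.

By Lemma 6(b), $p_h$ is used. For $1<t<h$, rule (R2) applied to $\bar p_h\to\bar s_t$ and $s_t\to s_1$ shows that $s_t$ is used. By (5), $w_{s_t}(C_j)=-1$ for all $t<h$. So $h_s(C_j)\ge h-1$, while $h_q(C_j)=0$. The mirror image of claim 2 for $C_j$ gives $h-1\le2e-1$. This completes the induction.

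Finally, take $e=d$. If $h_q$ and $h_s$ are both positive, then Lemma 6(a), claim 1 and its mirror image give $|h_q-h_s|\le2d+1$. The nonzero weights agree, so there are at most $2d+1$ irregular levels. If exactly one of $h_q,h_s$ is zero, claim 2 or its mirror image leaves at most $(2d+1)+1$. If both are zero, there are at most two. ∎

### 5.3 The invariant

For a level $t$, define

$$\lambda_t(C)=\begin{cases}w_{q_t}(C)&\text{if $C$ is neutral,}\\0&\text{otherwise.}\end{cases}$$

**Lemma 8.** Let $A*B\in\mathcal C$. The number
$$\theta_t=\lambda_t(A)+\lambda_t(B)-\lambda_t(A*B)$$
is the same for all levels $t$ that are regular for $A$, $B$ and $A*B$.

*Proof.* Let $C_1,C_2,C_3$ be $A$, $B$ and $\overline{A*B}$, in any order. Their weights sum to zero, and $\theta_t=\sum_i\lambda_t(C_i)$. If two are neutral, so is the third. If all or none are neutral, then $\theta_t=0$.

So assume that only $C_3$ is neutral. At regular levels, $\theta_t=w_{q_t}(C_3)=w_{s_t}(C_3)$. We may assume this is nonzero at some regular level $i$. By mirror symmetry, we may also assume $w_c(C_1)=-w_c(C_2)\ne0$.

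One of these two structures, say $C_1$, has nonzero $q_i$-weight. By Lemma 6(a), all its $s$-weights vanish. So $w_{s_i}(C_2)\ne0$, and by Lemma 6(a) all $q$-weights of $C_2$ vanish. Thus $\theta_t=-w_{q_t}(C_1)$, which is independent of $t$ by Lemma 6(c). ∎

*Proof of Proposition 4.* Suppose $n\ge4k(d+1)$. Then $n-1>(2k-1)(2d+2)$. By Lemma 7, any $2k-1$ members of $\mathcal C$ have a common regular level. In particular, any six do.

Let $\theta(A,B)$ be the common value in Lemma 8. Define $\nu:\mathcal C\to\mathbb Z$ by setting $\nu=0$ on literals and on $\circ$, and

$$\nu(A*B)=\nu(A)+\nu(B)+\theta(A,B).$$

We check that this does not depend on how a structure is written as a binary term. Commutativity and the unit laws are respected because $\theta$ is symmetric and $\theta(A,\circ)=0$. For associativity, choose a level $t$ regular for $A$, $B$, $C$, $A*B$, $B*C$ and $A*B*C$. Under either bracketing, the two $\theta$-terms sum to
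$$\lambda_t(A)+\lambda_t(B)+\lambda_t(C)-\lambda_t(A*B*C).$$
So $\nu$ is well defined. Like $\lambda_t$, it changes sign under negation.

*Axioms have $\nu=0$.* Let the axiom be $T\tau$, where $T\in\mathsf{Pom}$ has size at most $k$. Write $T$ as a binary term with at most $2k-1$ subterms, and choose $t$ regular for all their instances. The function $\mu=\nu+\lambda_t$ is additive at each node of $T$. So $\mu(T\tau)$ is the sum of $\mu(x\tau)$ over the literal occurrences $x$ of $T$. These come in dual pairs, so $\mu(T\tau)=0$. All weights of a theorem vanish, so $\lambda_t(T\tau)=0$. Hence $\nu(T\tau)=0$.

*Modus ponens preserves $\nu=0$.* The lines $A$, $B$ and $[\bar A,B]$ are theorems, so all their weights vanish. Hence $\theta(\bar A,B)=0$ and $\nu(B)=\nu(A)+\nu([\bar A,B])$.

It follows that $\nu(\Phi)=0$. We now compute $\nu(\Phi)$ directly, using the bracketing $[[P,Q],N]$.

* No $s_t$ occurs in $P$, and no $q_t$ occurs in $Q$. So $\lambda_t$ vanishes on each of their substructures at its regular levels, and $\nu(P)=\nu(Q)=0$.
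* All substructures of $N$ are neutral, so $\nu(N)=0$.
* Neither $P$ nor $Q$ is neutral, but $[P,Q]$ is neutral and has every $q$-weight equal to $1$. So $\theta(P,Q)=-1$.
* The structures $[P,Q]$, $N$ and $\Phi$ are neutral, so $\theta([P,Q],N)=0$.

Thus $\nu(\Phi)=-1$, a contradiction. This proves Proposition 4 and Theorem 2. ∎

## 6. Consequences and sharpness

### Sequent calculi

Read a sequent $A_1,\dots,A_i\vdash B_1,\dots,B_j$ as $[\bar A_1,\dots,\bar A_i,B_1,\dots,B_j]$. Sequent rule schemes then become rule schemes in our sense, with context variables as metavariables.

Say that a premise has a *private variable* $g$ if it has the form $[g,A]$, where $g$ is a literal, the atom of $g$ occurs nowhere else in the premises, and $\bar g$ does not occur in the conclusion. An unshared context is such a variable. Every premise of the usual cut, mix, tensor and par rules has one. So does every premise of

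$$\frac{\vdash\Gamma,A,C\qquad\vdash\Delta,B,D}{\vdash\Gamma,\Delta,\langle A;B\rangle,\langle C;D\rangle}.$$

**Corollary 9.** Let $L$ be $\mathsf{BV}$ or $\mathsf{Pom}$. Suppose a sequent calculus has finitely many rule schemes, every premise has a private variable, and the calculus derives exactly the sequents in $L$. Then every proof of $\Phi_n$ in it contains a formula of depth $\Omega(n)$ over $\Phi_n$. In particular, restricting proofs to subformulas of the conclusion, their negations, and bounded-depth combinations of these makes the calculus incomplete.

*Proof.* Consider a rule with premises $[g_i,A_i]$ and conclusion $B$. By soundness and completeness, its instances preserve membership in $L$. Substituting $\bar A_i$ for each $g_i$ turns the premises into theorems, so it turns $B$ into a theorem $B'$.

By (4) and modus ponens, the premise $[g_i,A_i]$ lets us pass from any $S\{\bar A_i\}$ to $S\{g_i\}$. Doing this for each substituted occurrence derives $B$ from $B'$. So every rule is derivable, and Theorem 2 applies. Finally, the depth of a sequent over $\Phi_n$ exceeds that of its deepest formula by at most one. ∎

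### Both bounds have optimal order

A BV theorem of size $m$ has a proof by (1) whose lines have size at most $m$. Each step other than an interaction is an instance of a sound rule of kind (M) of depth less than $m$, obtained by replacing each literal occurrence with its own variable. So Theorem 1 is optimal within a factor of four.

For Theorem 2, take modus ponens together with an axiom $[\bar X,Y]$ for each inequality $X\le Y$ in (1) and (3). This is a finite set of derivable rules. It simulates a rewriting step by building the context one connective at a time, using (3). It therefore proves every BV theorem of size $m$ with lines of size, and hence depth, $O(m)$.

### Scope

Finiteness in Theorem 2 cannot be replaced by a bound on the depth of the rules. Given a theorem $A$, take a fresh atom $x_B$ for each compound subformula $B$, and put $x_B=B$ for literals. The rule with premises $[\overline{x_B*x_C},x_{B*C}]$, one for each compound subformula, and conclusion $x_A$ is derivable. All its structures have depth at most two. Substituting $B$ for each $x_B$ derives $A$ in one step from identities on its subformulas.

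Theorem 2 does not exclude calculi with non-schematic side conditions or with unboundedly nested sequents. Whether it extends to all finite sets of rules that are admissible but not necessarily derivable is left open.
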